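\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\title{Matrix lines and the Hamburger problem for Pick functions of several variables
\footnote{MSC 32A40, 44A60, 47A57}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which real series $\sum\rho_nz^{-n}$ in $d$ variables are non-tangential
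asymptotic expansions of Pick functions, and when the series determines the function.
A series occurs if and only if its Hankel form is positive on every positively directed line of
commuting self-adjoint matrices. All solutions agree at a point if and only if an associated
Christoffel function vanishes there, and these points form an analytic variety with no isolated
points. Under Carleman's condition it is enough to test scalar lines; in general it is not.
The results hold for the full Pick class in every dimension.
\end{abstract}

\section{Introduction}

Throughout, $\Pi$ is the open upper half-plane, and a Pick function of $d$ variables is a
holomorphic function on $\Pi^d$ with non-negative imaginary part. The Hamburger problem asks which
real power series in $1/z$ are asymptotic expansions of Pick functions, and when the series
determines the function. We answer both questions for every $d$.

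\subsection{One variable results}

The next two theorems, due to Hamburger \cite{ham}, Nevanlinna, M.~Riesz and Carleman, can be found
in \cite[Chapters 2 and 3]{akh}.

\begin{thm}\label{thmHN}
Let $F$ be a Pick function of one variable, and let $m_0,\dots,m_{2N-2}$ be real. Then
\[
F(\zeta)=-\sum_{k=0}^{2N-2}m_k\zeta^{-k-1}+o(|\zeta|^{1-2N})
\]
as $\zeta\to\infty$ on the imaginary axis if and only if $F(\zeta)=\int(t-\zeta)^{-1}d\mu(t)$ for a
positive measure with $\int t^kd\mu=m_k$, $0\le k\le2N-2$. The expansion then holds non-tangentially.
\end{thm}

To a real sequence $\{m_k\}$ one attaches the Hankel form $H(u)=\sum m_{k+l}u_k\bar u_l$ on
polynomials $u=\sum u_k\zeta^k$, and the Christoffel function $\kappa(w)=\inf\{H(u):u(w)=1\}$.

\begin{thm}\label{thmHR}
The $m_k$ are the moments of a positive measure $\mu$ if and only if $H\ge0$. In that case, if $\kappa$
has a zero in $\Pi$ then $\mu$ is unique; otherwise the Cauchy transforms of the possible measures take
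more than one value at every point of $\Pi$. If $\sum m_{2k}^{-1/2k}=\infty$, then $\mu$ is unique and
the polynomials are dense in $L^2(\mu)$.
\end{thm}

\subsection{Two variable results}

Let $\rho(z)=\sum\rho_nz^{-n}$ be a formal series with real coefficients, where $n$ runs over the
non-zero $d$-tuples of non-negative integers. We call a Pick function $h$ a \emph{solution to order $k$} if
\[
h(z)=\sum_{|n|\le k}\rho_nz^{-n}+o(\|z\|^{-k})
\]
as $\|z\|\to\infty$ in each region $\|z\|\le c\min_j\Im z_j$. It is a \emph{solution} if this holds for every $k$.
We write $\cC_k$ for the convex cone of finite sequences $\{\rho_n\}_{|n|\le k}$ that have a solution
to order $k$.

Agler and M\raise.5ex\hbox{c}Carthy \cite{am} studied the case $d=2$. They showed that the functions with
such expansions are those of the form $\langle(A-z_1Y-z_2(1-Y))^{-1}\alpha,\alpha\rangle$ for which $A$, $Y$
and $\alpha$ generate a Hankel vector moment sequence. Thus $\rho$ has a solution exactly when there is
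a pair of positive semi-definite matrices satisfying certain linear equations. These matrices are unknowns,
and $\rho$ does not determine them. Concerning uniqueness, they proved that a rational solution is the only
solution. Pascoe \cite{pas} refined the two variable theory, and Pascoe and Tully-Doyle \cite{ptd1} gave a
non-commutative version.

The proofs in \cite{am} rest on Agler's Hilbert space model \cite{ag}. When $d\ge3$ there are Pick
functions with no such model, because von Neumann's inequality fails \cite{var}.

\subsection{Results in $d$ variables}

\begin{defin}
A matrix line is a $d$-tuple $Z(\zeta)=(A_1+\zeta B_1,\dots,A_d+\zeta B_d)$ of square matrices that
commute for each $\zeta\in\C$, where each $A_j$ is self-adjoint and each $B_j$ is positive definite.
It is normalized if $Z_1(\zeta)=\zeta I$, and scalar if the matrices are $1$-by-$1$.
\end{defin}

Substituting a matrix line in $\rho$ gives a formal series in one variable,
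\[
\sum_n\rho_nZ(\zeta)^{-n}=-\sum_{k=0}^\infty M_k\zeta^{-k-1}.
\]
The matrix $M_k$ is self-adjoint, and involves only the $\rho_n$ with $|n|\le k+1$. For a vector
polynomial $u=\sum u_k\zeta^k$, put
\begin{equation}\label{eqH}
H_Z(u)=\sum_{k,l}\langle M_{k+l}u_k,u_l\rangle
=\sum_n\rho_n\Res_\infty u(\bar\zeta)^*Z(\zeta)^{-n}u(\zeta)\,d\zeta .
\end{equation}
Our first theorem settles existence.

\begin{thm}\label{thmA}
(a) The series $\rho$ has a solution if and only if $H_Z\ge0$ for every matrix line $Z$.

(b) A finite sequence is in the closure of $\cC_{2N-1}$ if and only if $H_Z(u)\ge0$ for every matrix
line $Z$ and every $u$ of degree less than $N$.

In both parts it is enough to test normalized lines.
\end{thm}

For $d=1$, part (a) is Hamburger's theorem. For $d=2$, commutativity is automatic on normalized lines,
and the condition says that $\sum\rho_n\zeta^{-n_1}(A+\zeta B)^{-n_2}$ has a positive Hankel form
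whenever $A=A^*$ and $B>0$. Since $\cC_{2N-1}$ is convex, part (b) decides solvability for all finite
sequences except those on the boundary of the cone. These need a further condition even when $d=1$, and we do not treat them.

Suppose now that $\rho$ has a solution. For $w\in\Pi^d$ define the \emph{Christoffel function}
\[
\kappa(w)=\inf H_Z(u),
\]
the infimum being over all normalized lines $Z$, unit vectors $v$ and vector polynomials $u$ with
\begin{equation}\label{eqv}
Z_j(w_1)^*v=\bar w_jv\quad(1\le j\le d),\qquad\langle u(w_1),v\rangle=1 .
\end{equation}
Our second theorem settles uniqueness.

\begin{thm}\label{thmB}
Suppose $\rho$ has a solution, and let $w\in\Pi^d$. The following are equivalent.

(i) There are two solutions that differ at $w$.

(ii) $\kappa(w)>0$.

(iii) There are a solution $h$ and a bounded holomorphic function $g$ on $\Pi^d$ with $|g|^2\le\Im h$ and
$g(w)\ne0$.

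\noindent In particular, the solution is unique if and only if $\kappa\equiv0$. The set $U$ on which all
solutions agree is an analytic subvariety of $\Pi^d$ with no isolated points.
\end{thm}

When $d=1$ the last assertion is the dichotomy in Theorem~\ref{thmHR}. When $d=2$ there is a
third possibility, that $U$ is a curve, and Section~\ref{secex} shows that it occurs.

The third theorem says when matrices can be avoided.

\begin{thm}\label{thmC}
(a) Let $c_k=1+\max_{|n|\le2k+1}|\rho_n|$. If $\sum c_k^{-1/2k}=\infty$ and $H_Z\ge0$ for every
scalar line, then $\rho$ has exactly one solution.

(b) Let $\{\nu_k\}$ be any indeterminate moment sequence in one variable. There is a series in two
variables, with $|\rho_n|\le C^{|n|}(1+|\nu_{|n|-1}|)$ for some $C$, that has $H_Z\ge0$ for every scalar line and has no
solution.
\end{thm}

Part (a) resembles Nussbaum's theorem on the moment problem in $\R^d$ \cite{nus}. For functions
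given on an open subset of $\R^d$, a test on scalar lines was found in \cite{ptd2}.

Finally, a criterion of the kind in \cite{am} cannot exist in higher dimensions. A \emph{spectrahedral
shadow} is a linear image of the solution set of a finite linear matrix inequality.

\begin{cor}\label{corD}
Let $k$ be odd. If $d=3$ and $k\ge7$, or if $d\ge4$ and $k\ge5$, then neither $\cC_k$ nor its closure is
a spectrahedral shadow.
\end{cor}

The idea of the proof is to let $\rho$ act, through residues, on differentials carried by finite unions of
rational curves. In Section~\ref{seccurves} we show that each positive differential whose residues cancel
in $\Pi^d$ comes from a matrix line. In Section~\ref{secsuff}, M.~Riesz's extension method then produces the
values of a solution. The passage from curves to matrices is by factoring a trace form, a device
used for plane curves in \cite{gkvw,han}. The expectation that curves with boundary in the distinguished
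boundary should govern interpolation comes from \cite{amdv}. Section~\ref{secun} treats uniqueness,
Section~\ref{secfin} finite sequences, and Section~\ref{secsc} scalar lines.

\section{From Pick Functions to Hankel Forms}\label{secnec}

Let $Z$ be a matrix line and $\zeta\in\Pi$. Each $Z_j(\zeta)$ has its spectrum in $\Pi$. So for $h$ holomorphic
on $\Pi^d$ we may define
\begin{equation}\label{eqfc}
h(Z(\zeta))=\frac1{(2\pi i)^d}\oint\cdots\oint h(z)\prod_j(z_j-Z_j(\zeta))^{-1}\,dz_1\cdots dz_d ,
\end{equation}
and this is holomorphic in $\zeta$.

\begin{lem}\label{lemvn}
If $g$ and $h$ are holomorphic on $\Pi^d$ and $|g|^2\le\Im h$, then
$g(Z(\zeta))^*g(Z(\zeta))\le\Im h(Z(\zeta))$ for $\zeta\in\Pi$.
\end{lem}

\begin{proof}
Expand $g$ and $h$ in powers of $\lambda_j=(z_j-i)/(z_j+i)$, and obtain $g_r$ and $h_r$ by replacing
$\lambda$ with $r\lambda$, $r<1$. The Cayley transforms of the $Z_j(\zeta)$ are commuting contractions for
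$\Im\zeta\ge0$. Hence, for each vector $\xi$,
\[
\|g_r(Z(\zeta))\xi\|^2-\Im\langle h_r(Z(\zeta))\xi,\xi\rangle
\]
is a bounded subharmonic function on $\Pi$, continuous up to $\R$. For real $\zeta$ the $Z_j(\zeta)$ are
commuting self-adjoint matrices, so the function is non-positive there by the spectral theorem.
It is therefore non-positive on $\Pi$. Let $r\to1$.
\end{proof}

\begin{prop}\label{propnec}
Let $h$ be a solution to order $2N-1$. There is a positive matrix measure $\Sigma$ on $\R$ such that
\[
h(Z(\zeta))=\int\frac{d\Sigma(t)}{t-\zeta},\qquad H_Z(u)=\int u(t)^*\,d\Sigma(t)\,u(t)\quad(\deg u<N).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lemvn} with $g=0$, we have $\Im h(Z(\zeta))\ge0$. As $y\to\infty$, $y^{-1}Z_j(iy)\to iB_j$.
So in (\ref{eqfc}) we may integrate over the dilates by $y$ of fixed contours in $\Pi$. These lie in a non-tangential
region, and hence
\[
h(Z(iy))=-\sum_{k=0}^{2N-2}M_k(iy)^{-k-1}+o(y^{1-2N}).
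\]
Apply Theorem~\ref{thmHN} to the functions $\langle h(Z(\zeta))\xi,\xi\rangle$ and polarize.
\end{proof}

The conditions $H_Z(u)\ge0$ are closed, so this proves necessity in both parts of Theorem~\ref{thmA}.

\section{From Curves to Matrix Lines}\label{seccurves}

Let $\Rh=\R\cup\{\infty\}$. Let $\Gamma$ be the set of $d$-tuples $\gamma=(\gamma_1,\dots,\gamma_d)$ of
non-constant rational Pick functions of one variable that are real on $\R$ and all have the same set
$P_\gamma\subset\Rh$ of poles. Each $\gamma_j$ maps the upper and lower half-planes into themselves, and is
increasing and unramified on $\Rh$. Its poles are simple, and $\gamma_j/\gamma_1$ has a positive limit
at each of them. The set $\Gamma$ is a convex cone, and contains the scalar lines.

Fix $N\in\{1,2,\dots,\infty\}$. Let $V_\gamma$ be the real vector space of rational differentials $r(t)\,dt$,
with $r$ real on $\R$, whose non-real poles are simple, and whose poles on $\Rh$ lie in $P_\gamma$ and have
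order at most $2N$. We write $r\,dt\ge0$ if $r\ge0$ on $\R$. Let $V$ be the algebraic direct sum
of the $V_\gamma$, ordered componentwise. For $\omega=(\omega_\gamma)\in V$ define
\[
L(\omega)=\sum_n\rho_n\sum_\gamma\sum_{t\in P_\gamma}\Res_t\,\gamma^{-n}\omega_\gamma,\qquad
\res_z\omega=\sum_\gamma\sum_{\gamma(\lambda)=z}\Res_\lambda\omega_\gamma\quad(z\in\Pi^d).
\]
Since $\gamma^{-n}$ vanishes to order $|n|$ on $P_\gamma$, the sum defining $L$ is finite, and involves
only $|n|\le2N-1$. It is real. We call $\omega$ \emph{balanced} if $\res_z\omega=0$ for all $z\in\Pi^d$, and
write $V_0$ for the space of balanced elements.

\begin{prop}\label{propkey}
Let $\omega\in V_0$ be positive and non-zero. There are a normalized matrix line $Z$ and a vector polynomial
$u$ of degree less than $N$ with $L(\omega)=H_Z(u)$.

Suppose in addition that $w\in\Pi^d$, and that some $\eta\in V$ satisfies $-\omega\le\eta\le\omega$, $\res_w\eta=1$,
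and $\res_z\eta=0$ for $z\ne w$. Then there is a vector $y$ with
\[
Z_j(w_1)^*y=\bar w_jy\quad(1\le j\le d),\qquad\langle u(w_1),y\rangle=1,\qquad\|y\|^2\le2\Im w_1 .
\]
\end{prop}

\begin{proof}
In this proof $\gamma$ runs over the finitely many curves with $\omega_\gamma\ne0$.

\emph{Step 1: the trace.} For a Laurent polynomial $p$ in $z_1,\dots,z_d$, let
\[
T_p(s)=\sum_\gamma\ \sum_{\gamma_1(t)=s}p(\gamma(t))\,\frac{\omega_\gamma}{d\gamma_1}(t).
\]
This is symmetric in the roots $t$, so it is a rational function of $s$. Changing variables in the integral over a
small circle about a point $s_0$ of the Riemann sphere gives
\begin{equation}\label{eqtr}
\Res_{s_0}T_p\,ds=\sum_\gamma\ \sum_{\gamma_1(t)=s_0}\Res_t\,(p\circ\gamma)\,\omega_\gamma .
\end{equation}
Let $p$ be a polynomial. If $s_0\in\Pi$, the right side is $\sum_{z_1=s_0}p(z)\res_z\omega=0$. By
reflection it also vanishes if $\Im s_0<0$. If $s_0\in\R$, there are no poles over $s_0$. Applying this to
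$z_1^kp$, we find that $s^kT_p(s)$ has zero residue at every finite point, for every $k\ge0$. Therefore
\emph{$T_p$ is a polynomial whenever $p$ is}.

For real $s$ the roots $t$ lie in $\Rh$, and $\omega_\gamma/d\gamma_1\ge0$ there. So $T_p(s)=\int p\,d\sigma_s$, where
\[
\sigma_s=\sum_\gamma\ \sum_{\gamma_1(t)=s}\frac{\omega_\gamma}{d\gamma_1}(t)\,\delta_{\gamma(t)}
\]
is a positive measure on $\R^d$. There are constants $C,\delta>0$ such that every $x$ in the support of $\sigma_s$ satisfies
\begin{equation}\label{eqsupp}
x_1=s,\qquad|x_j|\le C(1+|s|),\qquad x_j\ge\delta s\ \text{ if }s\ge C .
\end{equation}

\emph{Step 2: a basis.} Let $\C[s]$ act on the rational functions with poles only in $P_\gamma$, with $s$
acting as multiplication by $\gamma_1$. This module is torsion-free. By induction on the order of the poles, it is
generated by the finite dimensional space of functions with at most simple poles. The families
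$(p\circ\gamma)_\gamma$, $p\in\C[z]$, form a submodule of the direct sum of these modules, and hence a free
module of finite rank. Choose a row $e=(e_1,\dots,e_r)$ of polynomials that represents a basis. There are
commuting matrix polynomials $X_j$, with $X_1(s)=sI$, and a vector polynomial $c$, such that on each of the curves
\begin{equation}\label{eqmod}
z_je(z)=e(z)X_j(z_1),\qquad1=e(z)c(z_1).
\end{equation}

By Step 1, $W(s)=\int e^*e\,d\sigma_s$ is a matrix polynomial, positive semi-definite on $\R$. Its determinant
is not identically zero. For if $W\xi=0$ with $\xi$ a vector polynomial, then $p=e(z)\xi(z_1)$ has
$\int|p|^2d\sigma_s=0$ for all real $s$. So each $p\circ\gamma$ is zero, and $\xi=0$.
The matrix Fej\'er--Riesz theorem on the line \cite[Chapter 6]{rr} says that such a $W$ factors as
$W(s)=\Theta(s)^*\Theta(s)$, $s\in\R$, where $\Theta$ is a square matrix polynomial invertible at each point of
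$\Pi$. Define
\[
Z_j=\Theta X_j\Theta^{-1},\qquad u=\Theta c .
\]

\emph{Step 3: $Z$ is a matrix line.} The $Z_j$ are commuting rational functions with no poles in $\Pi$, and $Z_1(s)=sI$.
Let $s$ be real, with $\Theta(s)$ invertible. The map $\xi\mapsto e\,\Theta(s)^{-1}\xi$ is an isometry from $\C^r$ into
$L^2(\sigma_s)$. By (\ref{eqmod}), it intertwines $Z_j(s)$ with multiplication by $x_j$, and it sends $u(s)$ to $1$.
So $Z_j(s)$ is self-adjoint, and by reflection $Z_j$ has no poles in the lower half-plane. By (\ref{eqsupp}),
$\|Z_j(s)\|\le C(1+|s|)$. Hence $Z_j$ has no real poles either, and $Z_j(s)=A_j+sB_j$ with self-adjoint coefficients.
The last part of (\ref{eqsupp}) gives $B_j\ge\delta I$.

The isometry also shows that $\|u(s)\|^2=T_1(s)$. If $N$ is finite this is $O(s^{2N-2})$, since
$d\gamma_1$ has double poles; thus $\deg u<N$. Likewise
$\langle Z(s)^{-n}u(s),u(s)\rangle=T_{z^{-n}}(s)$ for large $s$. Now (\ref{eqH}) and (\ref{eqtr}), with $s_0=\infty$, give
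$H_Z(u)=L(\omega)$.

\emph{Step 4: the eigenvector.} If $\eta$ exists, then $w$ lies on one of our curves. Define $y$ by
$y^*=e(w)\Theta(w_1)^{-1}$. The first two properties of $y$ follow from (\ref{eqmod}). For the third, let
\[
f(z)=\frac{e(z)\Theta(z_1)^{-1}y}{z_1-\bar w_1}.
\]
Each $f\circ\gamma$ is rational with no poles in $\Pi$, and $|f(w)|=\|y\|^2/(2\Im w_1)$. By the isometry,
\[
\sum_\gamma\int_\R|f\circ\gamma|^2\,|\eta_\gamma|\le\int_\R\int|f|^2d\sigma_s\,ds
=\int_\R\frac{\|y\|^2\,ds}{|s-\bar w_1|^2}=\frac{\pi\|y\|^2}{\Im w_1}.
\]
In particular $(f\circ\gamma)^2\eta_\gamma$ has no poles on $\Rh$. By the residue theorem,
$\sum_\gamma\int_\R(f\circ\gamma)^2\eta_\gamma=2\pi if(w)^2$. So $2\pi|f(w)|^2\le\pi\|y\|^2/\Im w_1$, which
says that $\|y\|^2\le2\Im w_1$.
\end{proof}

\section{From Hankel Forms to Pick Functions}\label{secsuff}

Assume that $H_Z(u)\ge0$ whenever $Z$ is normalized and $\deg u<N$. By Proposition~\ref{propkey},
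$L$ is positive on $V_0$. Each element of $V_\gamma$ is dominated by a multiple of
$(1+\gamma_1^2)^Kd\gamma_1$ for some integer $K<N$, and this differential is balanced, as it has no non-real poles.
So M.~Riesz's extension theorem \cite[Section 2.6]{akh} applies: $L|_{V_0}$ extends to a positive linear functional
$\widetilde L$ on $V$. Moreover, for a given $\omega^0\in V$, we may take $\widetilde L(\omega^0)$ to be either of the numbers
\begin{equation}\label{eqriesz}
\sup\{L(\omega'):\omega'\in V_0,\ \omega'\le\omega^0\},\qquad
\inf\{L(\omega''):\omega''\in V_0,\ \omega''\ge\omega^0\}.
\end{equation}
Since $\widetilde L-L$ vanishes on $V_0$, it is a real linear function of the finitely supported family
$\{\res_z\omega\}$. That is, there is a function $h:\Pi^d\to\C$ with
\begin{equation}\label{eqext}
\widetilde L(\omega)=L(\omega)+2\Re\sum_zh(z)\res_z\omega,\qquad\omega\in V .
\end{equation}

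\begin{prop}\label{proph}
For every positive extension $\widetilde L$, the function $h$ in (\ref{eqext}) is a Pick function. For
$0\le K<N$ and $b\in(0,\infty)^d$ it satisfies
\begin{equation}\label{eqray}
\Big|h(ib)-\sum_{|n|\le2K}\rho_n(ib)^{-n}\Big|\le-\sum_{|n|=2K+1}\rho_nb^{-n}.
\end{equation}
\end{prop}

\begin{proof}
Fix distinct points $\lambda_1,\dots,\lambda_r$ in $\Pi$. Let $\gamma\in\Gamma$ and $F=h\circ\gamma$. The positive
differential $|\sum_kc_k/(t-\lambda_k)|^2dt$ in $V_\gamma$ has no poles on $\Rh$, so $L$ vanishes on it. Applying
(\ref{eqext}), we get
\begin{equation}\label{eqpick}
\sum_{k,l}c_k\bar c_l\,\frac{F(\lambda_k)-\overline{F(\lambda_l)}}{\lambda_k-\bar\lambda_l}\ge0 .
\end{equation}

The set $S=\{(\gamma(\lambda_1),\dots,\gamma(\lambda_r)):\gamma\in\Gamma\}$ is convex. Every holomorphic
$\psi:\Pi\to\Pi^d$ is a pointwise limit of elements of $\Gamma$: approximate $\psi_j$ by a real rational Pick
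function $r_j$, and then add $\eps(t+r_1+\dots+r_d)$ to each coordinate. So
$(\psi(\lambda_k))_k\in\overline S$. If the range of $\psi$ is relatively compact in $\Pi^d$, we may add to $\psi$ any
sufficiently small bounded holomorphic map. Then $(\psi(\lambda_k))_k$ is interior to $\overline S$, and so lies in $S$ by
convexity. Hence, for such $\psi$, the function $F=h\circ\psi$ satisfies (\ref{eqpick}) on every finite set. By Pick's theorem it is
a Pick function. Letting $\psi$ parametrize small discs in the coordinate directions, we conclude from Hartogs's theorem
that $h$ is a Pick function.

Now take $\gamma(t)=tb$. On this curve $L(t^kdt)=m_k:=-\sum_{|n|=k+1}\rho_nb^{-n}$. If $|\theta|=1$, then
\[
t^{2K}\Big(1+\frac{\theta}{2(t-i)}+\frac{\bar\theta}{2(t+i)}\Big)dt
\]
is a positive element of $V_\gamma$. By (\ref{eqext}),
\[
m_{2K}+\Re\Big[\theta\,i^{2K}\Big(h(ib)+\sum_{k<2K}m_ki^{-k-1}\Big)\Big]\ge0 .
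\]
As $\theta$ is arbitrary, this is (\ref{eqray}).
\end{proof}

We must still pass from the imaginary points in (\ref{eqray}) to non-tangential regions. It is convenient to move
$\infty$ to $0$ by the substitution $x_j=-1/z_j$.

\begin{lem}\label{lemray}
Let $k$ be odd, and let $E$ be the sum of a Pick function on $\Pi^d$ and a real polynomial of degree at most $k$. Suppose
$|E(ib)|/\|b\|^k$ is bounded on $(0,\infty)^d$. Then there is a constant $C$ such that
\[
|E(a+ib)|\le Cc^{k+1}\|b\|^k\qquad\text{whenever }c\ge1\text{ and }|a_j|\le cb_j\ (1\le j\le d).
\]
\end{lem}

\begin{proof}
Write $k=2q-1$. First let $F$ be the sum of a one variable Pick function and a real polynomial of degree at most $k$.
Nevanlinna's integral formula, together with the identity
\[
\frac1{t-\zeta}=\frac{t+\zeta}{1+t^2}\sum_{j<q}\Big(\frac{1+\zeta^2}{1+t^2}\Big)^j+
\Big(\frac{1+\zeta^2}{1+t^2}\Big)^q\frac1{t-\zeta},
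\]
gives $F=R+(1+\zeta^2)^qF_1$, where $F_1$ is a Pick function and $R$ is a real polynomial of degree at most $k$.
The first $q$ Taylor coefficients of $F$ at $i$ determine $R$, and the next then determines $F_1(i)$. By the Schwarz
lemma, $|F_1(iy)|\le2|F_1(i)|/y$ for $0<y\le1$. So, with a constant depending only on $k$,
\begin{equation}\label{eqone}
|F(iy)|\le\frac Cy\max_{|\lambda-i|\le1/2}|F(\lambda)|,\qquad0<y\le1 .
\end{equation}

Let $D=\{\alpha+\lambda:-1\le\alpha\le1,\ |\lambda-i|\le\frac12\}$, and let $D'\subset\Pi$ be a closed disc with $D$ in its
interior. For $X=D$ or $D'$, put
\[
\Phi_X(b)=\max\{|E(b_1\zeta_1,\dots,b_d\zeta_d)|:\zeta_j\in X\}.
\]
Applying (\ref{eqone}) to $F(\zeta)=E(a+\zeta cb)$ with $y=1/c$, we get
\begin{equation}\label{eqtwo}
|E(a+ib)|\le Cc\,\Phi_D(cb)\qquad(c\ge1,\ |a_j|\le cb_j).
\end{equation}

For $r>0$ let $S(r)=\sup_{\|b\|\ge r}\Phi_D(b)/\|b\|^k$. This is finite, by the hypothesis and the Schwarz lemma applied to
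the Pick part of $E$. Using (\ref{eqtwo}) with one large fixed $c$, we obtain $\Phi_{D'}(b)\le CS(r)\|b\|^k$ for $\|b\|\ge r$.
When every $\zeta_j$ lies on the segment $[i/2,3i/2]$, the hypothesis bounds $|E(b_1\zeta_1,\dots,b_d\zeta_d)|$ by $C\|b\|^k$.
The two-constants theorem, applied in each variable in turn, gives a fixed $\theta\in(0,1)$ with
\[
\Phi_D(b)\le\Phi_{D'}(b)^{1-\theta}(C\|b\|^k)^\theta .
\]
Thus $S(r)\le CS(r)^{1-\theta}$ with $C$ independent of $r$. So $S$ is bounded, and (\ref{eqtwo}) finishes the proof.
\end{proof}

\begin{cor}\label{corray}
A Pick function that satisfies (\ref{eqray}) for all $K$ and $b$ is a solution.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lemray}, with $k=2K+1$, to $h(z)-\sum_{|n|\le2K}\rho_nz^{-n}$ regarded as a function of $x$. If $z$ stays in a
non-tangential region, then $|\Re x_j|/\Im x_j$ and $\|x\|\,\|z\|$ are bounded. So the remainder is $O(\|z\|^{-2K-1})$.
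\end{proof}

Taking $N=\infty$ in Proposition~\ref{proph}, we have proved Theorem~\ref{thmA}(a).

\section{Uniqueness}\label{secun}

In this section we prove Theorem~\ref{thmB}, and $N=\infty$.

\medskip
(i) $\Rightarrow$ (iii): Let $h_1$ and $h_2$ be solutions that differ at $w$. Put $\phi_l=(h_l-i)/(h_l+i)$ and
\[
\phi=\frac{\phi_1+\phi_2}2,\qquad h=i\,\frac{1+\phi}{1-\phi},\qquad g=\frac{\phi_1-\phi_2}4 .
\]
As $z\to\infty$ non-tangentially, $\phi_l\to-1$, so $h-h_1=O(|h_1-h_2|)$. Thus $h$ is a solution. By the parallelogram law,
$\Im h\ge\frac14(1-|\phi|^2)\ge|g|^2$.

\medskip
(iii) $\Rightarrow$ (ii): Let $Z$, $u$ and $v$ satisfy (\ref{eqv}). Let $G(\zeta)=g(Z(\zeta))$, and let $\Sigma$ be as in
Proposition~\ref{propnec}. By Lemma~\ref{lemvn}, $G^*G$ is at most $\pi$ times the Poisson integral of $\Sigma$. Hence the entries of
$G$ belong to $H^2(\Pi)$, and $G(t)^*G(t)\,dt\le\pi\,d\Sigma(t)$ by Fatou's theorem. So
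$\int\|Gu\|^2dt\le\pi H_Z(u)$, and $Gu\in H^2(\Pi)$ by Smirnov's theorem. Since $v^*G(w_1)=g(w)v^*$,
\[
|g(w)|^2\le\|G(w_1)u(w_1)\|^2\le\frac1{4\pi\Im w_1}\int\|Gu\|^2dt\le\frac{H_Z(u)}{4\Im w_1}.
\]
Therefore $\kappa(w)\ge4|g(w)|^2\Im w_1>0$.

\medskip
(ii) $\Rightarrow$ (i): Write $w=a+ib$, and let $\omega^0=t\,dt/(1+t^2)$ on the curve $a+tb$. Then (\ref{eqext}) reads
$\widetilde L(\omega^0)=L(\omega^0)+\Re h(w)$. Every positive extension yields a solution, so it is enough to show that
the two numbers in (\ref{eqriesz}) differ.

Let $\omega'\le\omega^0\le\omega''$ with $\omega',\omega''\in V_0$. Proposition~\ref{propkey} applies to
\[
\omega=\omega''-\omega',\qquad\eta=2\omega^0-\omega'-\omega''.
\]
The vector $y/\|y\|$ and the polynomial $\|y\|u$ satisfy (\ref{eqv}), so
\[
\kappa(w)\le\|y\|^2H_Z(u)\le2\Im w_1\,\big(L(\omega'')-L(\omega')\big).
\]
The numbers in (\ref{eqriesz}) therefore differ by at least $\kappa(w)/(2\Im w_1)$.

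\medskip
It remains to describe $U$. Let $\cJ$ be the set of $g\in H^\infty(\Pi^d)$ such that $|g|^2\le C\,\Im h$ for some constant $C$ and
some solution $h$. The solutions form a convex set, so $\cJ$ is an ideal. We have just shown that $U$ is its zero set, so $U$ is an analytic variety.

Suppose that $w$ is an isolated point of $U$. Use the coordinates $\lambda_j=(z_j-w_j)/(z_j-\bar w_j)$ on the polydisc.
The ideal $\cJ$ has a division property:
\begin{equation}\label{eqdiv}
g\in H^\infty\text{ and }\lambda_1^kg\in\cJ\quad\Longrightarrow\quad g\in\cJ .
\end{equation}
Indeed, if $|\lambda_1^kg|^2\le C\,\Im h$, then the subharmonic function $r^{2k}|g|^2-C\,\Im h$ of $\lambda_1$ is non-positive on
$|\lambda_1|=r$, and so inside this circle; let $r\to1$.

The germs at $0$ of the elements of $\cJ$ generate an ideal, for which finitely many of them, say $g_1,\dots,g_m$, suffice.
The origin is an isolated common zero of these. Otherwise they would vanish on a non-constant analytic disc through $0$, and by the
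identity theorem so would all of $\cJ$. By the local Nullstellensatz there is a $k$ such that each monomial $\lambda^\alpha$ of degree $k$
is a combination of $g_1,\dots,g_m$ with germs as coefficients. Replace these germs by their Taylor polynomials of degree $k$.
We get $g_\alpha\in\cJ$ such that $\lambda^\alpha-g_\alpha$ is bounded and vanishes to order $k+1$ at $0$. Repeated difference
quotients in the coordinates then give
\[
\lambda^\alpha-g_\alpha=\sum_{|\beta|=k}c_{\alpha\beta}\lambda^\beta,\qquad c_{\alpha\beta}\in H^\infty,\quad c_{\alpha\beta}(0)=0 .
\]
Let $g=\det(I-[c_{\alpha\beta}])$. By Cramer's rule $\lambda_1^kg\in\cJ$, so $g\in\cJ$ by (\ref{eqdiv}). But $g(0)=1$, which contradicts $w\in U$.
\qed

\section{Finite Sequences}\label{secfin}

We now prove sufficiency in Theorem~\ref{thmA}(b). Let $k=2N-1$. In the variables $x_j=-1/z_j$ write
$\sum_{|n|\le k}\rho_nz^{-n}=J(x)+P(x)$, where $P$ is homogeneous of degree $k$ and $J$ has lower degree.
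Proposition~\ref{proph} gives a Pick function
\begin{equation}\label{eqf}
f=J+E,\qquad|E(ib)|\le P(b)\quad(b\in(0,\infty)^d).
\end{equation}
Its term of order $k$ need not be $P$, or even a polynomial. We shall smooth $f$, and then change that term.

\medskip
\emph{Step 1: smoothing.} Let $\varphi$ be a smooth probability density, compactly supported in the set of $d$-by-$d$ matrices with
strictly positive entries. Replace each of $f,J,P,E$ by its average $\tilde g(x)=\int g(Tx)\varphi(T)\,dT$. This preserves (\ref{eqf}),
and changes $J+P$ as little as we like if $\varphi$ is supported near the identity. We claim that
\begin{equation}\label{eqsymb}
|\tilde E(x)|\le C\|x\|^k,\qquad\|\nabla\tilde E(x)\|\le C\|x\|^{k-1}\qquad(x\in\Pi^d).
\end{equation}

Let $E_r(x)=r^{-k}E(rx)$, and let $g$ be $E_r$ or one of its first partial derivatives. By Lemma~\ref{lemray} and Cauchy's estimates,
$|g(x)|\le C(\min_j\Im x_j)^{-M}$ on bounded subsets of $\Pi^d$, uniformly in $r>0$, where $M=k+2$. Let $\psi(T)$ be $\varphi(T)$ or
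$T_{jl}\varphi(T)$, let $\mathbf 1=(1,\dots,1)$, and for $\|x\|=1$ put
\[
I(y)=\int g(Tx+iy\mathbf 1)\psi(T)\,dT,\qquad0\le y\le1 .
\]
It suffices to bound $I(0)$ uniformly. Choose $l$ with $|x_l|\ge d^{-1/2}$. On $g(Tx+iy\mathbf 1)$, the derivative
$\partial/\partial y$ acts as $(i/x_l)\sum_j\partial/\partial T_{jl}$. Integrating by parts, we get $|I^{(q)}(y)|\le C_qy^{-M}$ for
every $q$. Taylor's formula at $y=1$, whose remainder is a multiple of $\int_0^1y^MI^{(M+1)}(y)\,dy$, now bounds $I(0)$. This proves (\ref{eqsymb}).

We drop the tildes. The functions $E_r$ are now uniformly Lipschitz on bounded subsets of $\overline\Pi^d$, and $\Im E=\Im f\ge0$ on $\R^d$.

\medskip
\emph{Step 2: an inequality on $\R^d$.} Let $b\in(0,\infty)^d$. By (\ref{eqf}), the Pick function $f(-b/\zeta)$ has a real expansion on the
imaginary axis with error $O(|\zeta|^{-k})$. Taking imaginary parts and using monotone convergence shows that its measure has a finite moment of order $k-1$.
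By Theorem~\ref{thmHN}, $E(\zeta b)/\zeta^k$ has a non-tangential limit at $0$, of modulus at most $P(b)$. Let $\Omega$ be the part of the unit
sphere of $\R^d$ that lies in $\pm[0,\infty)^d$. By equicontinuity,
\begin{equation}\label{eqsup}
|E_r(x)|\le|P(x)|+o(1)\quad\text{as }r\to0,\text{ uniformly on }\Omega .
\end{equation}

Fix $\delta>0$, and define
\begin{gather*}
P'=P+\delta(x_1+\dots+x_d)^k,\qquad R=P'-E,\\
\ell=(\sqrt{x_1}+\dots+\sqrt{x_d})^2,\qquad Q=(x_1^2+\dots+x_d^2)^{N-1},
\end{gather*}
with square roots in the first quadrant. Then $\ell$ is a Pick function, continuous on $\overline\Pi^d$, and $|\ell|$ is comparable to $\|x\|$.
On the real unit sphere, $\Im\ell$ vanishes only on $\Omega$; there $\arg\ell$ is $0$ on the positive part and $\pi$ on the negative part.
By (\ref{eqsup}) and equicontinuity, $(\frac\pi2-\arg\ell)\Re R\ge\delta\|x\|^k$ for small real $x$ whose direction is near $\Omega$. In the other
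directions $\Im\ell\ge c\|x\|$. So there are $A,r_0>0$ with
\begin{equation}\label{eqA}
\big(\tfrac\pi2-\arg\ell\big)\Re R+AQ\,\Im\ell\ge\delta\|x\|^k\qquad(x\in\R^d,\ 0<\|x\|\le r_0).
\end{equation}

\emph{Step 3: changing the last term.} For $0<\eps<1$ and $\tau\ge1$, let
\[
v=\tau(-i\ell)^\eps,\qquad F=\frac R{1+v}+\frac{\eps AQ\ell\,v}{(1+v)^2}.
\]
Since $\Re v\ge0$, we have $|F|\le C\tau^{-1}\|x\|^{k-\eps}$ on $\overline\Pi^d$. Put $\alpha=\arg v=\eps(\arg\ell-\frac\pi2)$ and
$\beta=\alpha-2\arg(1+v)$, so that $|\beta|\le|\alpha|\le\eps\pi/2$. On $\R^d$,
\[
\Im(f+F)=\Big(1-\Re\frac1{1+v}\Big)\Im E+\frac{|v|}{|1+v|^2}\Big[-\sin\alpha\,\Re R+\eps AQ\,\Im(\ell e^{i\beta})\Big].
\]
The first term is non-negative. The bracket is $\eps$ times the left side of (\ref{eqA}), with an error $O(\eps^2\|x\|^k)$ that is uniform in $\tau$. Fix $\eps$ so
small that $\Im(f+F)\ge0$ for real $x$ with $\|x\|\le r_0$, and for all $\tau$.

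The function $\chi=(1-i(k+1)\ell)/(1-i\ell)^{k+1}$ is $1+O(\|x\|^2)$ at $0$ and $O(\|x\|^{-k})$ at $\infty$. Hence $|\chi F|\le C/\tau$ everywhere, and
$|(\chi-1)F|\le C\tau^{-1}\|x\|^{k+1}$ for $\|x\|\le r_0$. So
\[
\Im(f+\chi F)\ge-C\tau^{-1}\min(1,\|x\|^{k+1})\qquad(x\in\R^d).
\]
By partial fractions there is a rational function $\phi$, bounded on $\Pi$, with $\phi(0)=0$ and $\Im\phi(t)=t^{k+1}/(1+t^{k+1})$ on $\R$.
Its Taylor coefficients at $0$ are real up to order $k$. For a large constant $C'$, independent of $\tau$, the function
\[
f_\tau=f+\chi F+C'\tau^{-1}\big(\phi(x_1)+\dots+\phi(x_d)\big)
\]
has non-negative imaginary part on $\R^d$. As $e^{if_\tau}$ is bounded, holomorphic, and continuous on $\overline\Pi^d$, it follows that $f_\tau$ is a Pick function.
Finally, $\chi F=R+o(\|x\|^k)$ as $x\to0$, so
\[
f_\tau=J+P'+C'\tau^{-1}\sum_j\phi(x_j)+o(\|x\|^k).
\]
Let $\tau\to\infty$, then $\delta\to0$, and then let the support of $\varphi$ approach the identity. The given sequence is a limit of elements of $\cC_k$. \qed

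\begin{proof}[Proof of Corollary~\ref{corD}]
Let $\rho$ be homogeneous of degree $k$. Then $M_0=\dots=M_{k-2}=0$ and $M_{k-1}=P(B_1^{-1},\dots,B_d^{-1})$, and the $B_j$ commute. By
Theorem~\ref{thmA}(b), $\rho\in\overline{\cC_k}$ if and only if $P\ge0$ on $[0,\infty)^d$. So a linear section of $\overline{\cC_k}$ is the cone of
polynomials of degree at most $k$ that are non-negative on a simplex $S\subset\R^{d-1}$. An affine section of the dual of that cone is the convex hull of the
image of $S$ under the map whose coordinates are all the non-constant monomials of degree at most $k$.

Scheiderer \cite[Section 4]{sch} proved that, for a semi-algebraic set $S\subset\R^e$ with interior, the closure of this hull is not a spectrahedral shadow if
$e=2$ and $k\ge6$, or if $e\ge3$ and $k\ge4$. As closures, affine sections and duals of spectrahedral shadows are spectrahedral shadows, the corollary follows.
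\end{proof}

\section{Scalar Lines}\label{secsc}

We prove Theorem~\ref{thmC}(a). Write $\rho(a+\zeta b)=-\sum m_k(a,b)\zeta^{-k-1}$. The formal identity
$\partial_{b_j}\rho(a+\zeta b)=\zeta\,\partial_{a_j}\rho(a+\zeta b)$ says that
\begin{equation}\label{eqCR}
\partial_{a_j}m_0=0,\qquad\partial_{b_j}m_k=\partial_{a_j}m_{k+1}\quad(k\ge0).
\end{equation}
Cauchy's estimate on a large circle, applied to the terms of $\rho$ with $|n|\le2k+1$, gives $m_{2k}(a,b)\le C^{k+1}c_k$ for $(a,b)$ in any
compact subset of $\R^d\times(0,\infty)^d$. By Theorem~\ref{thmHR} there is a unique measure $\mu_{a,b}$ with moments $m_k(a,b)$, and by uniqueness it depends weakly
continuously on $(a,b)$. By Proposition~\ref{propnec}, the only possible solution is
\[
h(a+ib)=\int\frac{d\mu_{a,b}(t)}{t-i}.
\]

To see that $h$ is holomorphic, take a test function $\chi(a,b)$ with compact support $S$. The measure $\mu=\int_S\mu_{a,b}\,da\,db$ satisfies Carleman's
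condition, so the polynomials are dense in $L^2(\mu)$. The functional
\[
\Lambda(\phi)=\iint\int\phi(t)\big(\partial_{b_j}\chi-t\,\partial_{a_j}\chi\big)\,d\mu_{a,b}(t)\,da\,db
\]
is bounded on $L^2(\mu)$, and by (\ref{eqCR}) it vanishes on polynomials. So it vanishes at $\phi=1/(t-i)$. Since $t\phi=1+i\phi$ and $\partial_{a_j}m_0=0$,
this says that $\partial_{b_j}h=i\,\partial_{a_j}h$ as distributions. Thus $h$ is a Pick function. Integrating
\[
\frac1{t-i}+\sum_{k<2K}t^ki^{-k-1}=\frac{t^{2K}}{i^{2K}(t-i)}
\]
against $\mu_{0,b}$ gives (\ref{eqray}), and $h$ is a solution by Corollary~\ref{corray}. \qed

\section{Two examples}\label{secex}

\subsection{Uniqueness on a curve}

Let $G$ be the Cauchy transform of an indeterminate measure, let $s=(z_1+z_2)/2$ and $\delta=(z_1-z_2)/2$, and put
\[
h(z)=-\frac{s+G(z_1)}{z_1z_2+sG(z_1)} .
\]
This is the upper left entry of $-\left(\begin{smallmatrix}s&\delta\\ \delta&s+G(z_1)\end{smallmatrix}\right)^{-1}$, so it is a Pick function. Dividing
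above and below by $z_1z_2$ shows that it is a solution for a series $\rho$ that depends only on the moments of the measure. As $h(\zeta,\zeta)=-1/\zeta$, all
solutions agree on the diagonal. Off the diagonal, $h(z)$ is an injective function of $G(z_1)$, and $G(z_1)$ can be changed without changing the moments.
So $U=\{z_1=z_2\}$.

\subsection{Scalar lines are not enough}

We prove Theorem~\ref{thmC}(b). Let $\xi_j=1/z_j$, and define
\begin{gather*}
J=\xi_1+\xi_2+\xi_1^3+\xi_1^3\xi_2+6(\xi_1+\xi_2)^5,\\
\Phi_R=\sum_{k\ge0}R^{k-5}\nu_k\big(\xi_1^{k+1}+\xi_2^{k+1}\big),\qquad\rho=-(J+\eps\Phi_1+\Phi_R).
\end{gather*}
The coefficients of $\rho$ have the required growth. We show that $\rho$ works if $\eps>0$ is small and $R$ is then chosen large.

\medskip
\emph{There is no solution.} Let $Z(\zeta)=(\zeta I,\ S^{-1}(\zeta-T)S^{-1})$, where
\[
S=\begin{pmatrix}1&0\\0&400\end{pmatrix},\qquad T=-200\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\text{and let}\quad
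u(\zeta)=\begin{pmatrix}\zeta^2\\ \zeta\end{pmatrix}.
\]
The five terms of $J$ contribute to $H_Z(u)$ the amounts
\begin{gather*}
\|u_0\|^2=0,\qquad\|TSu_1+T^2Su_2\|^2=0,\qquad\|u_1\|^2=1,\\
2\langle Su_1,Su_2\rangle+\langle TSu_2,Su_2\rangle=-200,\qquad6\langle(I+S^2)^5u_2,u_2\rangle=192 .
\end{gather*}
Their sum is $-7$. The rest of $\rho$ contributes $O(\eps+1/R)$. Fix $\eps$ so that $H_Z(u)<0$ for all large $R$, and apply Theorem~\ref{thmA}.

\medskip
\emph{The scalar forms are positive.} Write a scalar line as $\xi_j=s_j/(\zeta-t_j)$ with $s_j>0$; by translation we may take $t_1=0$ and $t_2=t$.
For a series $f$ and real polynomials $p,q$, let $[f;p,q]$ be the coefficient of $\zeta^{-1}$ in the expansion of $fpq$ at infinity, and let $[f;p]=[f;p,p]$.
We must show that $[-\rho;p]\ge0$.

First let $p=p_0+p_1\zeta+p_2\zeta^2$ and $s=s_1+s_2$. Then
\[
[J;p]=s_1p_0^2+s_2p(t)^2+s_1^3(p_1^2+2p_0p_2)+s_1^3s_2(2p_1p_2+tp_2^2)+6s^5p_2^2 .
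\]
Put $X=s_1^{1/2}|p_0|$, $Y=s_2^{1/2}|p(t)|$, $V=s_1^{3/2}|p_1|$ and $W=s^{5/2}|p_2|$. If $|t|\le s$, then $s_1^3s_2|t|p_2^2\le W^2$. If $|t|>s$, then
$|tp_2|\le(|p(t)|+|p_0|)/s+|p_1|$, and so $s_1^3s_2|t|p_2^2\le(X+Y+V)W$. In either case
\begin{equation}\label{eqquad}
[J;p]\ge X^2+Y^2+V^2+5W^2-(3X+Y+3V)W\ge0 .
\end{equation}
The forms of $J_1=\xi_1+\xi_1^3+6\xi_1^5$ and $J_2=\xi_2+6\xi_2^5$ are plainly non-negative on quadratics too.

Now let $p$ be arbitrary. Write $p(t_j+s_jy)=\sum_kp_{j,k}y^k$, let $D_j$ be the disc with center $t_j$ and radius $s_j$, and set
\[
\|p\|_j^2=\frac1{2\pi}\oint_{\partial D_j}|p|^2|d\zeta|=s_j\sum_kp_{j,k}^2,\qquad\|p\|^2=\|p\|_1^2+\|p\|_2^2,
\]
\[
n_R(p)^2=\sum_js_j\sum_{k\ge3}R^{2k-5}p_{j,k}^2 .
\]
The Hankel matrices of an indeterminate sequence are bounded below by a fixed $c>0$ \cite{bci}. Hence
$[\Phi_1;p]\ge c\|p\|^2$ and $[\Phi_R;p]\ge c\,n_R(p)^2$. It therefore suffices to prove that, for large $R$ and on all scalar lines,
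\begin{equation}\label{eqgoal}
[J;p]\ge-c\eps\|p\|^2-c\,n_R(p)^2 .
\end{equation}
On the boundary of $D_1\cup D_2$ we have $|\xi_1|,|\xi_2|\le1$. Integrating over it gives $|[J;p,q]|\le C\|p\|\,\|q\|$ with an absolute constant. Consequently
\begin{equation}\label{eqpert}
[J;q]\ge0\quad\Longrightarrow\quad[J;p]\ge-2C\|p\|\,\|p-q\|-C\|p-q\|^2 .
\end{equation}
The same holds for $J_j$ with the norm $\|\cdot\|_j$.

Suppose that $|t|>\Lambda\max(s_1,s_2)$, where $\Lambda$ is large. Then the discs are disjoint, and $J-J_j=O(1/\Lambda)$ on $\partial D_j$. Fix $\Lambda$ so that
\[
[J;p]\ge[J_1;p]+[J_2;p]-\tfrac12c\eps\|p\|^2 .
\]
If $q$ is the quadratic Taylor polynomial of $p$ at $t_j$, then $\|p-q\|_j\le R^{-1/2}n_R(p)$. Applying (\ref{eqpert}) to $J_1$ and $J_2$ gives (\ref{eqgoal}) for large $R$.

Suppose instead that $|t|\le\Lambda s_j$, where $s_j=\max(s_1,s_2)$. Let $q$ be the quadratic Taylor polynomial of $p$ at $t_j$. Both discs lie within $(\Lambda+1)s_j$ of $t_j$,
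so the Cauchy--Schwarz inequality gives
\[
\|p-q\|^2\le2\,n_R(p)^2\sum_{k\ge3}(\Lambda+1)^{2k}R^{5-2k}=O(1/R)\,n_R(p)^2 .
\]
Now (\ref{eqquad}) and (\ref{eqpert}) give (\ref{eqgoal}) for large $R$. In both cases the choice of $R$ is independent of the line and of $p$. \qed

\end{document}
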